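# Universal R-matrices of Free-Fermion Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid and Rodríguez-Plaza found the universal R-matrix attached to the Alexander–Conway solution of the Yang–Baxter equation, which is a free-fermion solution in dimension 2. We find it in closed form for every bi-invertible free-fermion solution, in every dimension $2^n$, with or without conservation of particle number. This includes families whose FRT generators have no triangular form. Bi-invertibility is necessary: without it the number of terms must grow exponentially. As an application, every bi-invertible $4\times4$ solution has a universal R-matrix in closed form.

## 1. Introduction

An invertible solution $R$ of the quantum Yang–Baxter equation (QYBE) determines a matrix bialgebra $A(R)$ and an enveloping algebra in its dual [FRT]. A universal R-matrix always exists in a completion of this dual [Ma1], but only as the list of all cablings of $R$. Writing it in terms of finitely many generators is a separate problem.

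Majid and Rodríguez-Plaza [MR] solved this problem for the Alexander–Conway solution. Their answer is a Cartan factor times a sum of two terms, and superization turns it into the universal R-matrix of $U_qgl(1|1)$. They observed that a method was lacking for other non-standard solutions, already in Hietarinta's $4\times4$ list [Hi], because a Borel subalgebra need not exist.

Formulae are now available for quantum superalgebras [KT, Ya], including two-parameter $gl(m|n)$ [Zh], for doubles of Nichols algebras of diagonal type [AY], and for Belavin–Drinfeld twists [ESS, IO]. Closest to our subject are doubles of exterior algebras twisted by automorphisms [Vi, LV]. These constructions use a triangular structure, or a twist of one by a nilpotent Belavin–Drinfeld triple. The exotic $4\times4$ bialgebras and their duals are studied in [TT, FHR, ACDM]. We know of no earlier universal R-matrix for the eight-vertex one.

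In this paper we use a different property of the Alexander–Conway solution: it is a model of free fermions [KS] (see [BBG] for the version with spectral parameters). We treat all constant solutions with this property. Section 2 superizes them as in [MR] and recalls the classical calculus of Gaussian operators [SMJ].

In Section 3 we assume that particle number is conserved. We construct a quasitriangular super-Hopf algebra for each bi-invertible solution, by generators and relations and with no restriction on parameters. The smallest case returns the formula of [MR]. Already here there are indecomposable examples in every dimension $2^n\ge4$ where both families of FRT generators act irreducibly. The underlying linear Yang–Baxter equation was studied by Soloviev [So], to whom the description of its solutions by a quadratic matrix equation is due, and by Budden and Fenn [BF].

Section 4 contains the general result, Theorem 4.3, with no conservation law. The Cartan generators are replaced by two transfer matrices. Here we work inside the dual of $A(R)$, as in [FRT], and do not give a full presentation of the algebra. The proof uses the cascade connection of linear systems [BGK]. We then show that bi-invertibility is exactly the condition for such a finite formula. Section 5 applies these results to the $4\times4$ list.

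## 2. Free-fermion solutions and their superization

We work over $\mathbb C$. Let $R\in\operatorname{End}(V\otimes V)$ be an invertible solution of the QYBE and let $\tau$ be the flip. We call $R$ *bi-invertible* if its partial transpose $R^{t_2}$ is also invertible.

The dual of $A(R)$ consists of sequences of operators $x_k$ on $V^{\otimes k}$ commuting with the braid generators $(\tau R)_{i,i+1}$. The coproduct $\Delta x$ acts on $V^{\otimes k}\otimes V^{\otimes l}$ as $x_{k+l}$. Drinfeld's axioms [Dr1]
$$\Delta^{\rm op}(x)=\mathcal R\,\Delta(x)\,\mathcal R^{-1},\qquad(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}\tag{1}$$
have a unique solution extending $R$. On $V^{\otimes k}\otimes V^{\otimes l}$ it is
$$\mathcal R^{k,l}=\prod_{i=1}^k\bigl(R_{i,k+l}\cdots R_{i,k+1}\bigr),\tag{2}$$
with $i$ increasing from left to right. We write $h$ for the central primitive element equal to $k$ on $V^{\otimes k}$. Subscripts, as in $h_1,h_2$, indicate tensor factors.

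Now let $W$ be a space of dimension $2n$ with a nondegenerate symmetric form. Let $V$ be the spinor module of the Clifford algebra $Cl(W)$, with relations $ww'+w'w=2(w,w')$. Write $g$ for the parity operator on $V$ and its tensor powers. Letting $w$ in the $i$th copy of $W$ act by $g^{\otimes(i-1)}\otimes w\otimes1$ identifies $\operatorname{End}V^{\otimes k}$ with $Cl(W^k)$.

An even invertible $G\in Cl(W^k)$ is *Gaussian* if conjugation by $G$ preserves $W^k$. The resulting orthogonal map is the *matrix* of $G$. It determines $G$ up to a scalar.

**Definition 2.1.** *$R$ is a free-fermion solution if $\tau R$ is Gaussian.*

For $n=1$ this says that $\tau R$ is even and that its two parity blocks have equal determinants. This is the familiar condition
$$R=\begin{pmatrix}a_1&0&0&d_1\\0&b_1&c_1&0\\0&c_2&b_2&0\\d_2&0&0&a_2\end{pmatrix},\qquad a_1a_2+b_1b_2=c_1c_2+d_1d_2.\tag{3}$$

Following [MR], put
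$$\underline{\mathcal R}=\mathcal R_g\mathcal R,\qquad\mathcal R_g=\tfrac12(1\otimes1+1\otimes g+g\otimes1-g\otimes g)=\mathcal R_g^{-1}.$$
It suffices to compute $\underline{\mathcal R}$. From now on tensor products of operators are graded unless stated otherwise, so $x\otimes y$ means the ordinary operator $xg^{|y|}\otimes y$.

The graded flip $\tau\mathcal R_g$ is Gaussian, hence so is $\underline R=\mathcal R_gR$. The operators $\mathcal R^{k,l}$ and $\underline{\mathcal R}^{k,l}$ are the same braid, followed by an ordinary and a graded permutation respectively. Thus (2) also holds for $\underline{\mathcal R}^{k,l}$, with graded legs, and for its matrix $r^{k,l}$. Write
$$r=r^{1,1}=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$
We have $r_{12}r_{13}r_{23}=r_{23}r_{13}r_{12}$ on $W\oplus W\oplus W$, and likewise for the cabled matrices on $W^j\oplus W^k\oplus W^l$. Its $(1,3)$ and $(2,3)$ blocks are
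$$A_{12}B_{13}D_{23}+B_{12}B_{23}=B_{13},\qquad C_{12}B_{13}D_{23}+D_{12}B_{23}=B_{23}D_{13}.\tag{4}$$

We identify a Clifford algebra with the exterior algebra by antisymmetrization. For a vector $w$, exterior multiplication and contraction become
$$\hat w(x):=w\wedge x=\tfrac12\bigl(wx+(-1)^{|x|}xw\bigr),\qquad\iota_wx=\tfrac12\bigl(wx-(-1)^{|x|}xw\bigr).\tag{5}$$
All traces and partial traces are normalized by $\operatorname{tr}1=1$. The trace is then the constant term in the exterior algebra.

The *tensor rank* of an operator on $V^{\otimes k}\otimes V^{\otimes l}$ is the least number of terms in an expression $\sum x_i\otimes y_i$ for it. For even operators it is the same in the graded and the ordinary sense.

**Lemma 2.2.** *Let $X=W^k$ and $Y=W^l$. Let $G\in Cl(X\oplus Y)$ be Gaussian with matrix $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$.*

*(i) Suppose that $1+\gamma$ is invertible. Put $\Omega=2(1+\gamma)^{-1}-1$ and $\omega=\frac12\sum e\wedge\Omega e$, summed over an orthonormal basis. Then $G=\operatorname{tr}(G)\exp_\wedge\omega$. In particular $\operatorname{tr}G\ne0$.*

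*(ii) The tensor rank of $G$ is $2^{\operatorname{rk}b}=2^{\operatorname{rk}c}$.*

**Proof.** (i) By (5), the relation $Gw=\gamma(w)G$ reads $\iota_{(1+\gamma)w}G=(1-\gamma)w\wedge G$. Equivalently, $\iota_wG=\Omega w\wedge G$ for all $w$. Since $\Omega$ is skew, $\iota_w\omega=\Omega w$. So every contraction kills $\exp_\wedge(-\omega)\wedge G$, which is therefore a constant.

(ii) Let $(x',x)\in X\oplus X$ act on $\Lambda X$ by $f\mapsto x'f-(-1)^{|f|}fx$. This is the irreducible Clifford module for the nondegenerate quadratic form $(x',x')-(x,x)$. Do the same for $Y$. Then $G$ is killed by the sum of $(ax+by,x)$ acting in the first factor and $(cx+dy,y)$ acting in the second.

Let $\mathcal E\subset\Lambda X$ be the span of the first legs of $G$. It is stable under all $(ax+by,x)$. These form a subspace of dimension $\dim X+\operatorname{rk}b$, on which the form has rank at least $2\operatorname{rk}b$. Hence $\dim\mathcal E\ge2^{\operatorname{rk}b}$.

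Also, $\mathcal E$ is killed by the isotropic subspace $\{(ax,x):x\in\ker c\}$. This has dimension $\dim X-\operatorname{rk}c$, so $\dim\mathcal E\le2^{\operatorname{rk}c}$. Exchanging $X$ and $Y$ gives equality throughout. $\square$

The rank of $R^{t_2}$ is the tensor rank of $\tau R$, whose matrix has off-diagonal blocks $D$ and $A$. Therefore
$$R\text{ is bi-invertible}\iff A\text{ is invertible}\iff D\text{ is invertible}.\tag{6}$$

## 3. Quasitriangular structure on $U(\rho)$ and its connection with $U_qgl(1|1)$

In this section $W=E\oplus E^*$ and $V=\Lambda E$, and $R$ is a bi-invertible free-fermion solution commuting with the total particle number. Then $r$ preserves $E\oplus E$. Calling the restriction $\rho$, we have $\underline R=c\,\Lambda(\rho)$ for a scalar $c$.

For this section only, $A,B,C,D$ denote the blocks of $\rho$. By (6), $A$ is invertible, so
$$\rho=\begin{pmatrix}1&0\\-v&1\end{pmatrix}\begin{pmatrix}P^{-1}&0\\0&Q\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix},\tag{7}$$
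where
$$P=A^{-1},\qquad Q=D-CA^{-1}B,\qquad u=A^{-1}B,\qquad v=-CA^{-1}.$$
We also put
$$s=P-Q-u+v=(1-C)A^{-1}(1-B)-D.$$

**Lemma 3.1** (cf. [So])**.** *The matrices $P,Q,s$ commute, $su=us=sv=vs=0$, and $v^2=Qv-vP$.*

**Proof.** The nontrivial blocks of $\rho_{12}\rho_{13}\rho_{23}=\rho_{23}\rho_{13}\rho_{12}$ are
$$\begin{array}{lll}
\text{(a) }AB(1-C)=BA,&\text{(b) }(1-B)CA=AC,&\text{(c) }ABD=B(1-B),\\
\text{(d) }DCA=C(1-C),&\text{(e) }DB=(1-C)BD,&\text{(f) }DC(1-B)=CD,
\end{array}$$
and (g) $DA-AD=BCB-CBC$.

Equations (a) and (b) say that $A^{-1}BA=B-BC$ and $ACA^{-1}=C-BC$. Together with (g) they give $QA=AQ$. They also give $uv=[P,u]=[P,v]$, so $s$ commutes with $P$.

The pairs (a,c), (b,d), (c,e), (d,f) give $Bs=0$, $sC=0$, $sB=0$, $Cs=0$ respectively. Hence $s$ annihilates $u$ and $v$ on both sides, and so commutes with $Q=P-u+v-s$. Finally,
$$0=sv=Pv-Qv-uv+v^2=vP-Qv+v^2.\qquad\square$$

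Fix a holomorphic logarithm near the spectra of $P$ and $Q$. Define the matrix $[h]$ by
$$\mathbb M=\begin{pmatrix}P&1\\0&Q\end{pmatrix},\qquad\mathbb M^h=\begin{pmatrix}P^h&[h]\\0&Q^h\end{pmatrix}.$$
It is a polynomial in $P,Q$ with coefficients depending on $h$. It satisfies
$$[1]=1,\qquad(P-Q)[h]=P^h-Q^h,\qquad[h_1+h_2]=[h_1]Q^{h_2}+P^{h_1}[h_2].\tag{8}$$

**Definition 3.2.** *The superalgebra $U(\rho)$ has commuting even generators $h,N_P,N_Q$, with $h$ central. It has odd generators $\theta(e)$, linear in $e\in\ker s$, and $\partial(\phi)$, linear in $\phi\in E^*$ with $\phi s=0$. The relations are*
$$\{\theta(e),\theta(e')\}=\{\partial(\phi),\partial(\phi')\}=0,\qquad\{\partial(\phi),\theta(e)\}=\phi[h]e,$$
$$[N_S,\theta(e)]=\theta(\log S\cdot e),\qquad[N_S,\partial(\phi)]=-\partial(\phi\log S)\qquad(S=P,Q).$$
*Write $\theta$ as a row and $\partial$ as a column. The counit kills the generators, $h$ is primitive, and*
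$$\Delta\theta=\theta_1\bigl(Q^{h_2}-v[h_2]\bigr)+\theta_2,\qquad\Delta\partial=\partial_1+\bigl(P^{h_1}+[h_1]v\bigr)\partial_2,$$
$$\Delta N_S=N_S\otimes1+1\otimes N_S+\theta_1[\log S,v]\,\partial_2.$$

Here a matrix $x$ with $sx=xs=0$ is written as $\sum e_a\phi_a$ with $se_a=0$ and $\phi_as=0$, and $\theta_ix\partial_j$ means $\sum\theta_i(e_a)\partial_j(\phi_a)$. As in [MR], we allow exponentials of the even generators. They converge in every finite-dimensional representation.

**Theorem 3.3.** *$U(\rho)$ is a quasitriangular super-Hopf algebra with*
$$\underline{\mathcal R}=\exp(-\theta_2v\,\partial_1)\;e^{\,h\otimes N_Q-N_P\otimes h}\;\exp(\theta_1u\,\partial_2).\tag{9}$$
*The outer exponentials are finite sums. The algebra acts on $V$, and (9) acts on $V\otimes V$ as $\underline R$.*

**Proof.** Begin with the simpler coproduct $\Delta_0$ for which $h,N_P,N_Q$ are primitive and
$$\Delta_0\theta=\theta_1Q^{h_2}+\theta_2,\qquad\Delta_0\partial=\partial_1+P^{h_1}\partial_2.$$
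It is coassociative, and it respects the relations by (8). Its antipode negates the even generators and sends $\theta\mapsto-\theta Q^{-h}$ and $\partial\mapsto-P^{-h}\partial$.

Put $z=u-v=P-Q-s$, which commutes with $P$ and $Q$. Set
$$\mathcal K=e^{h\otimes N_Q-N_P\otimes h},\qquad\mathcal R_0=\mathcal K\exp(\theta_1z\,\partial_2).$$
The relations give
$$[\theta_1x\partial_2,\theta_2]=\theta_1x[h_2],\qquad[\theta_1x\partial_2,\partial_1]=-[h_1]x\partial_2.\tag{10}$$
Conjugation by $\mathcal K$ sends $\theta_1,\theta_2,\partial_1,\partial_2$ to $\theta_1P^{-h_2},\ \theta_2Q^{h_1},\ P^{h_2}\partial_1,\ Q^{-h_1}\partial_2$.

On the allowed vectors $e$ and covectors $\phi$, the matrix $z$ acts as $P-Q$. Conjugating first by $\exp(\theta_1z\partial_2)$ and then by $\mathcal K$, and using (8), we obtain
$$\Delta_0\theta\mapsto\theta_1P^{h_2}+\theta_2\mapsto\theta_1+\theta_2Q^{h_1},\qquad\Delta_0\partial\mapsto\partial_1+Q^{h_1}\partial_2\mapsto P^{h_2}\partial_1+\partial_2.$$
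The coproducts of the even generators commute with both factors. This proves the first axiom in (1) for $\mathcal R_0$.

Moving the Cartan factors to the left gives
$$(\mathcal R_0)_{13}(\mathcal R_0)_{23}=\mathcal K_{13}\mathcal K_{23}\exp(\theta_1zQ^{h_2}\partial_3+\theta_2z\partial_3)=(\Delta_0\otimes1)\mathcal R_0,$$
$$(\mathcal R_0)_{13}(\mathcal R_0)_{12}=\mathcal K_{13}\mathcal K_{12}\exp(\theta_1P^{h_2}z\partial_3+\theta_1z\partial_2)=(1\otimes\Delta_0)\mathcal R_0.$$
So $(\Delta_0,\mathcal R_0)$ is quasitriangular. This part is a version of the double of an exterior algebra.

We next show that $J=\exp(\theta_1v\partial_2)$ is a twist in the sense of [Dr2]. It is clearly counital. Let $a=\theta_1v\partial_2$ and $b=\theta_2v\partial_3$. By (10), $[a,b]=\theta_1v[h_2]v\partial_3$, and this commutes with $a$ and $b$. Hence
$$(\Delta_0\otimes1)(J)\,J_{12}=\exp(\theta_1Q^{h_2}v\,\partial_3)\,e^be^a,$$
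$$(1\otimes\Delta_0)(J)\,J_{23}=\exp\bigl(\theta_1(vP^{h_2}+v[h_2]v)\partial_3\bigr)\,e^be^a.$$
The equation $Qv=v(P+v)$ says that $\mathbb M$ preserves the graph of $v$. Then so does $\mathbb M^h$, which means that $Q^hv=v(P^h+[h]v)$. The two expressions therefore agree.

Twisting yields a quasitriangular super-Hopf algebra with coproduct $J^{-1}\Delta_0(\cdot)J$ and universal R-matrix $J_{21}^{-1}\mathcal R_0J$. By (10) the coproduct is that of Definition 3.2. Since $z+v=u$, the R-matrix is (9).

Finally, let $h$ act on $\Lambda E$ as $1$, and let $\theta$ and $\partial$ act by exterior multiplication and contraction. Let $N_P$ and $N_Q-\log c$ act as the derivations extending $\log P$ and $\log Q$. The three factors in (9) are then $\Lambda$ of the three factors in (7), the middle one multiplied by $c$. $\square$

Adjoining $g$ by bosonization [Ma2] gives an ordinary quasitriangular Hopf algebra, with universal R-matrix $\mathcal R_g\underline{\mathcal R}$, which realizes $R$ itself.

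The Alexander–Conway solution is the case
$$\dim E=1,\qquad c=P=q,\qquad Q=q^{-1},\qquad u=0,\qquad v=q^{-1}-q.$$
Impose $N_P=N\log q$ and $N_Q=(h-N)\log q$, and put $\eta=q^{h-N-1}\partial$ and $\eta^+=q^{N-h}\theta$. Definition 3.2 becomes the presentation of $U_qgl(1|1)$ in [MR], and (9) becomes
$$q^{h\otimes h}\,q^{-(h\otimes N+N\otimes h)}\bigl(1+(1-q^2)\,q^N\eta\otimes q^{-N}\eta^+\bigr).$$
This is the superized form of their theorem, with the central factor $q^{h\otimes h}$ retained.

The proof of Theorem 3.3 used only the conclusions of Lemma 3.1. So any matrices satisfying them, with $P,Q$ invertible, define a solution, which is bi-invertible because there is an antipode. Write
$$L^+=\underline{\mathcal R}^{\,\bullet,1},\qquad L^-=(\underline{\mathcal R}^{\,1,\bullet})^{-1}$$
for the super FRT matrices. The triangular ansatz of [MR] is not available for them in general.

**Proposition 3.4.** *For every $n\ge2$, Theorem 3.3 applies to solutions of dimension $2^n$ for which the entries of $L^+$, and also those of $L^-$, span $\operatorname{End}V$. The blocks of $\rho$ can be taken to have no common proper nonzero invariant subspace.*

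**Proof.** Take distinct nonzero $\lambda_i$, indexed by $\mathbb Z/n$, and a number $\gamma$ with $\gamma^n\ne0,1$. For a basis $e^i$ of $E^*$, the covectors $f^i=e^i-\gamma e^{i-1}$ form another basis. Define
$$e^iP=\lambda_ie^i,\qquad e^iQ=\lambda_{i+1}e^i,\qquad f^iv=(\lambda_{i+1}-\lambda_i)e^i,\qquad u=P-Q+v.$$
Then $s=0$ and $f^i(Q-v)=\lambda_if^i$, whence $(Q-v)v=vP$. Also $f^iu=\gamma(\lambda_i-\lambda_{i-1})e^{i-1}$.

Thus $u$ and $v$ are invertible, and so are the off-diagonal blocks of $\rho^{\pm1}$ and of $r^{\pm1}$. By Lemma 2.2(ii), $\underline R^{\pm1}$ have tensor rank $4^n$. This proves the first assertion.

A subspace of $E^*$ invariant under $P$ and $Q-v$ is spanned by some of the $e^i$, and also by some of the $f^i$. It is therefore $0$ or $E^*$. $\square$

## 4. Universal R-matrix of a general free-fermion solution

We now drop conservation of particle number, and $A,B,C,D$ are again the blocks of $r$. Write
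$$r^{k,1}=\begin{pmatrix}\mathbf a&\mathbf b\\\mathbf c&D^k\end{pmatrix},\qquad r^{1,l}=\begin{pmatrix}A^l&\mathbf b'\\\mathbf c'&\mathbf d\end{pmatrix}.$$
Multiplying out (2) shows that $\mathbf a$ and $\mathbf d$ are block triangular, with all diagonal blocks equal to $A$ and $D$ respectively. It also shows that $\mathbf b$ is the column $(BD^{k-1},\dots,BD,B)$ and $\mathbf b'$ is the row $(A^{l-1}B,\dots,AB,B)$.

The matrix $r^{k,l}$ is a product of $l$ copies of $r^{k,1}$, each using a different summand of $W^l$. It is similarly a product of $k$ copies of $r^{1,l}$. So its diagonal blocks are $\mathbf a^l$ and $\mathbf d^k$, and its upper right block is
$$B^{k,l}=(\mathbf a^{l-1}\mathbf b,\dots,\mathbf a\mathbf b,\mathbf b).$$
None of this uses bi-invertibility. Fix any $B^\dagger$ with $BB^\dagger B=B$.

**Lemma 4.1.** *Let $R$ be bi-invertible and $k,l\ge1$.*

*(i) $B^{k,l}=\mathbf bB^\dagger\mathbf b'$, and this has the same rank as $B$.*

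*(ii) Suppose that $1+D^k$ and $1+A^l$ are invertible. Then $t=\mathbf a-\mathbf b(1+D^k)^{-1}\mathbf c$ has characteristic polynomial $\det(x-A)^k$. The matrix $1+r^{k,l}$ is invertible, and the upper right block of its inverse is*
$$-\,\mathbf b\,(1+D^k)^{-1}B^\dagger(1+A^l)^{-1}\,\mathbf b'.$$

**Proof.** Put $M=(1-B)D^{-1}$ and $M'=A^{-1}(1-B)$. Equations (4) on $W^k\oplus W\oplus W$ and on $W\oplus W\oplus W^l$ give
$$\mathbf a\mathbf b=\mathbf bM,\qquad\mathbf c\mathbf b=D^kM-MD^k,\qquad\mathbf b'\mathbf d=M'\mathbf b'.\tag{11}$$
For $k=l=1$ we get $AB=BM$ and $BD=M'B$. So $\ker B$ is stable under $M$ and $D$, and $\operatorname{im}B$ is stable under $A$ and $M'$. In particular $\ker\mathbf b=\ker B$ and $\operatorname{im}\mathbf b'=\operatorname{im}B$.

The map $B^\dagger$ induces the isomorphism $\operatorname{im}B\to W/\ker B$ inverse to $B$. This isomorphism carries $A$ to $M$ and $M'$ to $D$. Hence $\mathbf a^j\mathbf b=\mathbf bM^j=\mathbf bB^\dagger A^jB$, which proves (i).

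For (ii), let $\Psi=\mathbf b(1+D^k)^{-1}$. It has the same kernel and image as $\mathbf b$. By (11),
$$t\mathbf b=\mathbf bM-\Psi\bigl((1+D^k)M-M(1+D^k)\bigr)=\Psi M(1+D^k),$$
so $t\Psi=\Psi M$. Thus $t$ and $\mathbf a$ both preserve $\operatorname{im}\mathbf b$, and there both are conjugate to the action of $M$ on $W/\ker B$. They agree on the quotient by $\operatorname{im}\mathbf b$. They therefore have the same characteristic polynomial, and $1+t^l$ is invertible.

For each $x$ there is a $w$ with
$$r^{k,1}(x,w)=(tx,-w).\tag{12}$$
Applying this $l$ times produces $y$ with $r^{k,l}(x,y)=(t^lx,-y)$. So the Schur complement of the invertible block $1+\mathbf d^k$ in $1+r^{k,l}$ is $1+t^l$. Hence $1+r^{k,l}$ is invertible, and the required block is
$$-(1+t^l)^{-1}\mathbf bB^\dagger\mathbf b'(1+\mathbf d^k)^{-1}=-(1+t^l)^{-1}\Psi B^\dagger\mathbf b'=-\Psi B^\dagger(1+A^l)^{-1}\mathbf b'.$$
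The first equality uses $\mathbf b'\mathbf d=M'\mathbf b'$, and the second uses $t\Psi=\Psi M$. $\square$

We now introduce the generators. Taking partial traces over the matrix factor $V$, put
$$T_+=\operatorname{tr}_VL^+,\qquad T_-=\operatorname{tr}_V\bigl((L^-)^{-1}\bigr),\qquad\psi_\pm(w)=\operatorname{tr}_V\bigl(L^\pm w\,(L^\pm)^{-1}\bigr)\quad(w\in W).$$
Since $r^{1,l}$ is orthogonal, $\psi_+(w)$ and $\psi_-(w)$ are the Clifford vectors $\mathbf bw$ and $\mathbf b'^{\,T}w$. From (2),
$$\operatorname{tr}_2\underline{\mathcal R}^{k,l}=T_+^l,\qquad\operatorname{tr}_1\underline{\mathcal R}^{k,l}=T_-^k.\tag{13}$$

Let $m\ge1$ be least such that no eigenvalue of $A^m$ or $D^m$ is a root of unity of even order. Thus $m=1$ unless $A$ or $D$ has such an eigenvalue. The matrices $1+A^j$ and $1+D^j$ are invertible whenever $m\mid j$.

**Lemma 4.2.** *Let $R$ be bi-invertible. The spectra of $A^m$ and $D^m$ have the form $\{a_i^{\pm m}\}_{i=1}^n$ and $\{d_i^{\pm m}\}_{i=1}^n$. Put*
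$$\alpha(l)=\prod_{i=1}^n\frac{1+a_i^l}2,\qquad\delta(k)=\prod_{i=1}^n\frac{1+d_i^k}2.$$
*There is a constant $\zeta\ne0$ such that, for all positive multiples $k,l$ of $m$,*
$$\operatorname{tr}\underline{\mathcal R}^{k,l}=\zeta^{kl}\,\alpha(l)^k\,\delta(k)^l.\tag{14}$$
*It can be read off from the case $k=l=m$.*

**Proof.** The trace is nonzero by Lemmas 4.1 and 2.2(i). So $T_+\neq0$ on $V^{\otimes k}$, by (13).

Equation (12) says that $L^+(x+w)=(tx-w)L^+$. The element $L^+w+wL^+=2w\wedge L^+$ has zero partial trace. Hence $T_+x=(tx)T_+$ for all $x\in W^k$. The kernel of $T_+$ is then a proper submodule of a simple Clifford module, so it is zero. Thus $T_+$ is Gaussian with matrix $t$.

In particular $t$ is orthogonal. By Lemma 4.1 the spectrum of $A^m$ is invariant under inversion. It does not contain $-1$, and $\dim W$ is even, so it has the stated form.

A Gaussian $G$ whose matrix has eigenvalues $x_i^{\pm1}$ satisfies $\operatorname{tr}G^j=c^j\prod_i(1+x_i^j)/2$ for a constant $c$. To see this, conjugate its semisimple part into a maximal torus of the even Clifford group. Applying this to $T_+^m$ gives
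$$\operatorname{tr}\underline{\mathcal R}^{k,l}=c_k^{\,l/m}\alpha(l)^k.$$
Reversing the order of all tensor factors replaces $r$ by the solution $r_{21}$, with blocks $D,C,B,A$. This proves the assertion about $D^m$, and it gives
$$\operatorname{tr}\underline{\mathcal R}^{k,l}=\tilde c_l^{\,k/m}\delta(k)^l.$$
Choose $\zeta$ with $\zeta^{m^2}=\tilde c_m\alpha(m)^{-m}$. Comparing the two expressions at $l=m$ gives $c_k=\zeta^{km}\delta(k)^m$, and (14) follows. $\square$

In degrees divisible by $m$, normalize the generators by
$$K_+=\frac{T_+}{\delta(h)},\qquad K_-=\frac{T_-}{\alpha(h)},$$
$$\Psi_+^i=\psi_+\bigl((1+D^h)^{-1}B^\dagger e_i\bigr),\qquad\Psi_-^i=\psi_-\bigl((1+(A^T)^h)^{-1}e_i\bigr),$$
where $e_1,\dots,e_{2n}$ is an orthonormal basis of $W$. A hat denotes the symmetrized multiplication (5), now in the graded tensor square.

**Theorem 4.3.** *Let $R$ be any bi-invertible free-fermion solution. Its universal R-matrix is $\mathcal R=\mathcal R_g\underline{\mathcal R}$, with $\underline{\mathcal R}$ given as follows.*

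*(i) In degrees $h_1,h_2$ divisible by $m$, and hence in all degrees if $m=1$,*
$$\boxed{\ \underline{\mathcal R}=\zeta^{-h_1h_2}\,\exp\Bigl(2\sum_{i=1}^{2n}(\hat\Psi^i_+)_1\,(\hat\Psi^i_-)_2\Bigr)\bigl(K_+^{h_2}\otimes K_-^{h_1}\bigr).\ }\tag{15}$$
*The exponential expands into at most $2^{\operatorname{rk}B}$ terms, after a linear change of the odd generators.*

*(ii) On any other pair of residue classes, choose $0\le i,j<m$ with $m\mid i+h_1$ and $m\mid h_2+j$. Let $\mathcal F$ denote the right side of (15). Evaluate the first and fourth legs of $(\Delta\otimes\Delta)\mathcal F$ in $V^{\otimes i}$ and $V^{\otimes j}$. Then*
$$\underline{\mathcal R}=\operatorname{tr}_{1,4}\Bigl((\underline{\mathcal R}^{\,\bullet,j}_{24})^{-1}(\underline{\mathcal R}^{\,i,\bullet}_{13})^{-1}(\underline{\mathcal R}^{\,i,j}_{14})^{-1}\,(\Delta\otimes\Delta)\mathcal F\Bigr).\tag{16}$$
*The three prefactors are a product of $j$ matrices $(L^+)^{-1}$, a product of $i$ matrices $L^-$, and a constant matrix.*

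**Proof.** (i) Work on $V^{\otimes k}\otimes V^{\otimes l}$. Both sides equal $1$ if $kl=0$, so let $k,l>0$. Put $Z=\operatorname{tr}\underline{\mathcal R}^{k,l}$. By Lemmas 4.1 and 2.2(i),
$$\underline{\mathcal R}^{k,l}=Z\exp_\wedge(\omega_1+\omega_{12}+\omega_2),$$
where $\omega_1\in\Lambda^2W^k$, $\omega_{12}\in W^k\wedge W^l$ and $\omega_2\in\Lambda^2W^l$. Taking partial traces and using (13) gives
$$T_+^l=Z\exp_\wedge\omega_1,\qquad T_-^k=Z\exp_\wedge\omega_2.$$
Therefore, by (14),
$$\underline{\mathcal R}^{k,l}=Z^{-1}\exp_\wedge(\omega_{12})\wedge(T_+^l\otimes T_-^k)=\zeta^{-kl}\exp_\wedge(\omega_{12})\wedge(K_+^l\otimes K_-^k).$$

Let $f$ run over an orthonormal basis of $W^l$. Skewness of $\Omega$ gives $\omega_{12}=-\sum_f\Omega_{12}f\wedge f$, where $\Omega_{12}$ is the upper right block of $\Omega$. Lemma 4.1(ii) now yields
$$\omega_{12}=2\sum_f\mathbf b(1+D^k)^{-1}B^\dagger(1+A^l)^{-1}\mathbf b'f\wedge f=2\sum_i\Psi_+^i\otimes\Psi_-^i.$$
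By (5), this proves (15). The tensor $\omega_{12}$ is a sum of $\operatorname{rk}B$ decomposable terms, each of exterior square zero. This gives the bound on the number of terms.

(ii) The last two axioms in (1) give
$$(\Delta\otimes\Delta)\underline{\mathcal R}=\underline{\mathcal R}_{14}\underline{\mathcal R}_{13}\underline{\mathcal R}_{24}\underline{\mathcal R}_{23}.$$
In the chosen degrees the left side equals $(\Delta\otimes\Delta)\mathcal F$, by (i). Solving for $\underline{\mathcal R}_{23}$ gives (16). $\square$

When $m=1$, evaluating one leg of (15) in $V$ expresses $L^+$ and $(L^-)^{-1}$ in terms of $K_\pm$, $\psi_\pm$ and $h$. This takes the place of a triangular ansatz.

The odd generators form a Clifford algebra with at most $4n$ generators over the functions of $h$. Orthogonality of $r^{k,1}$ and $r^{1,k}$, together with $B^2=B-ABD$, gives
$$\tfrac12\{\psi_+(w),\psi_+(w')\}=(w,w')-(D^hw,D^hw'),$$
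$$\tfrac12\{\psi_-(w),\psi_-(w')\}=(w,w')-\bigl((A^T)^hw,(A^T)^hw'\bigr),$$
$$\tfrac12\{\psi_+(w),\psi_-(w')\}=\bigl((B-A^hBD^h)w,w'\bigr).$$

We finish by showing that the hypothesis of Theorem 4.3 cannot be weakened.

**Theorem 4.4.** *Let $R$ be a free-fermion solution and $k,l\ge1$. If $R$ is bi-invertible, then $\underline{\mathcal R}^{k,l}$ has tensor rank exactly $2^{\operatorname{rk}B}$. Otherwise its tensor rank is at least $2^{\min(k,l)}$.*

**Proof.** The first assertion follows from Lemmas 2.2(ii) and 4.1(i).

If $R$ is not bi-invertible, then $A$ is singular by (6). So $0$ is an eigenvalue of $\mathbf a$ of algebraic multiplicity at least $k$, and $\mathbf a^l$ has corank at least $\min(k,l)$. The first block row $(\mathbf a^l,B^{k,l})$ of $r^{k,l}$ is surjective. Hence $\operatorname{rk}B^{k,l}\ge\min(k,l)$, and Lemma 2.2(ii) applies. $\square$

In the second case, no choice of generators can give a product of Cartan powers times a sum of boundedly many terms, or even of polynomially many terms.

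## 5. The $4\times4$ solutions

Consider first the eight-vertex solution
$$R=\begin{pmatrix}1+2q-q^2&0&0&1-q^2\\0&1+q^2&1-q^2&0\\0&1-q^2&1+q^2&0\\1-q^2&0&0&1-2q-q^2\end{pmatrix},\qquad q^2\ne0,1.$$
It satisfies (3). Take $g=\sigma_z$ and use the Pauli matrices $x=\sigma_x$, $y=\sigma_y$ as a basis of $W$. With $\mathrm i=\sqrt{-1}$, we have
$$\tau R=1-q^2-\mathrm i\,(qx_1-x_2)(y_1-qy_2).$$
Conjugation by this element gives
$$B=\frac{1-q^2}{2q}\begin{pmatrix}-q^{-1}&\mathrm i\\-\mathrm i&q\end{pmatrix},\qquad B^{-1}AB=BDB^{-1}=\begin{pmatrix}q^{-1}&0\\0&q\end{pmatrix}.$$
Since $B$ is invertible, neither $L^+$ nor $L^-$ has a triangular form.

Suppose that $q$ is not a root of unity of even order. Then $m=1$, and we may take $a_1=d_1=q$ and $\zeta=2$. On $V^{\otimes k}$ put
$$\mathsf x=\sum_jq^{j-1}x_j,\qquad\mathsf y=\sum_jq^{k-j}y_j,\qquad K_\pm=\frac{2T_\pm}{1+q^k}.$$
Formula (15) becomes
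$$\underline{\mathcal R}=2^{-h_1h_2}\exp\left(\frac{(1-q^2)\bigl(\hat{\mathsf y}_1\hat{\mathsf y}_2-\hat{\mathsf x}_1\hat{\mathsf x}_2+\mathrm i\,\hat{\mathsf x}_1\hat{\mathsf y}_2-\mathrm i\,\hat{\mathsf y}_1\hat{\mathsf x}_2\bigr)}{(1+q^{h_1})(1+q^{h_2})}\right)\bigl(K_+^{h_2}\otimes K_-^{h_1}\bigr).$$
The remaining values of $q$ are covered by Theorem 4.3 with $m>1$.

One elementary class is still needed. For the rest of the paper, tensor products are ungraded.

**Lemma 5.1.** *Let $R=c\,(a\otimes b)\,e^{\mu\,x\otimes x}$. Suppose that $ab=ba$ and $axa^{-1}=bxb^{-1}=\epsilon x$, with $\epsilon=\pm1$. On $V^{\otimes k}$ put $K_a=a^{\otimes k}$, $K_b=b^{\otimes k}$ and $H=\sum_j\epsilon^{j-1}x_j$. Then*
$$\mathcal R=c^{h_1h_2}\,\bigl(K_a^{h_2}\otimes K_b^{h_1}\bigr)\exp\bigl(\mu\,\epsilon^{h_1-1}H\otimes H\bigr).\tag{17}$$

**Proof.** Move all factors $a$ and $b$ in (2) to the left. The exponent at the crossing $(i,k+j)$ acquires the sign $\epsilon^{(j-1)+(k-i)}$. All these exponents commute, and their sum is the exponent in (17). $\square$

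Hietarinta [Hi] classified the invertible $4\times4$ solutions up to scalars, change of basis in $V$, transposition and $R\mapsto R_{21}$. His eleven families fall into three classes, each stable under these operations.

1. The families $R_{H2.2}$ (two-parameter Alexander–Conway), $R_{H1.1}$ (eight-vertex), $R_{H1.2}$, $R_{H0.2}$ and the flip $R_{H0.3}$ satisfy (3).

2. Four families have the form of Lemma 5.1:
   - the diagonal family $R_{H3.1}$, with $a,b,x$ diagonal;
   - $R_{H2.3}$, with $x=E_{12}$ and $a,b$ exponentials of multiples of $x$;
   - the antidiagonal family $R_{H1.4}$, with $a=b=\sigma_x$ and $x=\sigma_z$, after rescaling a basis vector;
   - $R_{H0.1}=\sigma_z\otimes\sigma_z+E_{12}\otimes E_{12}$, with $a=b=\sigma_z$ and $x=E_{12}$.

3. The families $R_{H2.1}$ and $R_{H1.3}$ are the two-parameter standard and Jordanian deformations of $GL(2)$. Their universal R-matrices are known in closed form [Dr1, Re, BHP].

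The solutions in the last two classes are bi-invertible by inspection. Since $\mathcal R_g$ has tensor rank $2$, Theorems 4.3 and 4.4 give the following.

**Theorem 5.2.** *Let $R$ be an invertible $4\times4$ solution of the QYBE. If $R$ is bi-invertible, then either it is a standard or Jordanian deformation of $GL(2)$, or its universal R-matrix is given by Theorem 4.3 or by (17). If $R$ is not bi-invertible, then $\mathcal R^{k,l}$ has tensor rank at least $2^{\min(k,l)-1}$.* $\square$
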